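# Trees in Loop Space: Spiders and Elliptic Boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glew and Łukowski gave the canonical forms of ladders in loop space for all MHV$_n$ amplitudes in planar $\mathcal N=4$ super Yang–Mills (SYM), and asked for the extension to arbitrary trees. We prove that a tree has a canonical form for all multiplicities and all positive kinematics if and only if it is a *spider*, meaning that at most one vertex has valency three or more. For every spider, at any loop order and with any mixture of positive and negative links, we give a term-wise factorised formula. One ingredient is a formula for the canonical form of every one-loop chamber. For $n\geq7$, every other tree has an elliptic boundary that rules out a canonical form on an open set of kinematics. The obstruction first appears at five points and, separately, at six loops.

## 1 Introduction

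The loop integrands of planar $\mathcal N=4$ SYM are expected to be canonical forms [1] of the amplituhedron [2]. In the MHV sector this space consists of $L$ points $y_a$ in a one-loop region $\Delta$, with $(y_a-y_b)^2>0$ for every pair. Prescribing the sign of $(y_a-y_b)^2$ only along the links of a graph gives a *graph in loop space*. Connected graphs with negative links are the negative geometries of [3], whose signed sum gives the logarithm of the amplitude.

At four points, forms are known for all trees [3], all one-cycle graphs [4] and all four-loop graphs [5]. Beyond four points, the all-loop formulae we know of concern ladders. These were found for $n=5$ in [6], and for all $n$ by Glew and Łukowski [7], building on the chamber decomposition of [8]. The factorisation behind the formula of [7] is supported there by consistency checks. Later work studied leading singularities [9] and integrated ladders [10]. For general graphs it is customary to assume that the space is a weighted positive geometry [11]; see for example [12, §6.3.2].

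Two problems were left open in [7]: general trees, and the forms of all one-loop chambers $\mathfrak c_\alpha$, which vertices of higher valency require. We address both.

**Theorem A.** *For all $n\geq4$, all positive kinematics and all signs of the links, a spider with centre $y_0$ has the canonical form*

$$
\Omega=\sum_\alpha\Omega_{y_0}[\mathfrak c_\alpha]\wedge\bigwedge_{\text{legs }k}\ \sum_{c\in\mathcal V_\alpha^{\epsilon_k}}\Lambda^{(k)}_c . \tag{1.1}
$$

*Here $\epsilon_k$ is the sign of the first link of leg $k$, the sets $\mathcal V^\pm_\alpha$ record the signs defining $\mathfrak c_\alpha$, and the two kinds of factor are given in (4.3) and (5.1).*

Spiders include all ladders, all stars and all trees with at most five loops. No other tree admits a result of this generality.

**Theorem B.** *For any signs of the links, the following have no canonical form:*

1. *for $n\geq5$ and all positive kinematics, the eleven-loop tree of Section 6.3;*
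2. *for $n\geq6$ and positive kinematics outside a hypersurface, every tree with two adjacent vertices of valency at least three;*
3. *for $n\geq7$ and a non-empty open set of positive kinematics, every tree that is not a spider.*

We define canonical forms through Poincaré duality, adapting Brown and Dupont [13], but Theorem B does not hinge on this choice. The same spaces fail the recursive definitions of [1, 11]. They also fail the genus zero condition of [13] in every birational model. This last point matters because the genus can depend on the model [14].

Several tools are borrowed. The sign-flip cells come from [15], and were applied to two-loop MHV integrands in [16]. Lemma 1 is a parameter-dependent case of Brion's decomposition [17], and forms of the same type appear in [18]. Our elliptic curves are maximal cuts of the double box [19] and a variant of it. What we show is that they occur as real boundaries.

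Sections 2 and 3 fix the kinematics and review the one-loop geometry. Section 4 computes the chamber forms and the effect of a single link. Sections 5 and 6 prove Theorems A and B, and Section 7 lists what remains open.

## 2 Kinematics

The external data are momentum twistors $Z_1,\dots,Z_n\in\mathbb R^4$ that are *positive*: $\langle ijkl\rangle>0$ for $i<j<k<l$. We set $Z_{i+n}=-Z_i$.

Let $\mathcal V$ be the set of sides and diagonals of the $n$-gon. We identify $c\in\mathcal V$ with the bivector $(ij)=Z_i\wedge Z_j$, where $i<j<i+n$. This depends only on the pair of labels modulo $n$. Positivity says that

$$
\langle c\,c'\rangle\ \text{ is }\begin{cases}\text{zero}&\text{if $c,c'$ share an endpoint,}\\ \text{negative}&\text{if they cross,}\\ \text{positive}&\text{otherwise.}\end{cases} \tag{2.1}
$$

A loop variable $y$ is a line in $\mathbb P^3$. Choose a line at infinity $I$ with $\langle cI\rangle>0$ for all $c$, for instance the span of two further columns of a positive extension of $Z$. In a basis with $I=e_3\wedge e_4$, a line normalised by $\langle yI\rangle=1$ is the row span of $(\mathbb 1\,|\,y)$, with $y$ a $2\times2$ matrix. This is dual momentum space $\mathbb R^{2,2}$, oriented by $d^4y$, and

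$$
\langle yy'\rangle=\det(y-y')=(y-y')^2 .
$$

We write $\ell_c$ for the matrix of $c$. The sides are the points $x_i$ of [7], and the diagonals are its quadruple cuts $\ell^*_{ij}$.

We need two facts about cuts.

**Transversality.** If lines $l_1,\dots,l_k$ have an invertible Gram matrix $\langle l_il_j\rangle$, the functions $\langle yl_i\rangle$ have independent differentials at every common zero $y$. Otherwise a non-trivial combination of the $l_i$ would be a multiple of $y$, and so orthogonal to every $l_j$.

**Triple cuts.** Three pairwise skew lines have an invertible Gram matrix. The lines meeting all three form a smooth conic $y(s)$, quadratic in $s$, and

$$
\operatorname{Res}\frac{d^4y}{\langle yl_1\rangle\langle yl_2\rangle\langle yl_3\rangle}=\text{const}\cdot\frac{ds}{\langle y(s)I\rangle}. \tag{2.2}
$$

Indeed, by adjunction both sides have no zeros and have polar divisor $\langle y(s)I\rangle=0$.

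## 3 Amplituhedron Review

The one-loop fiber $\Delta$ consists of the $y$ for which all side brackets $\langle y\,k\,k{+}1\rangle$ are positive and the sequence $\langle y\,i\,i{+}1\rangle,\dots,\langle y\,i\,i{+}n{-}1\rangle$ has two sign flips.

The number of flips is a winding number [15]. It is independent of $i$, and it is locally constant while the side brackets are positive. Consequently, near a point where the vanishing side brackets have independent differentials, $\Delta$ is either empty or the whole orthant in which they are positive.

### 3.1 Kermit cells and chambers

Fix $i$. Sorting points by the positions of their two flips tiles $\Delta$ by the Kermit cells $\tau=(i,p,q)$, with $i<p<q\leq i+n-2$ [15, 20, 21]. Each cell is a product of two open triangles, parametrised birationally by $y\propto A\wedge B$ with

$$
A=a_0Z_i+a_1Z_p+a_2Z_{p+1},\qquad B=-b_0Z_i+b_1Z_q+b_2Z_{q+1},\qquad a_r,b_s>0 . \tag{3.1}
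$$

The inverse map is

$$
a=\big(\langle y\,p\,p{+}1\rangle,-\langle y\,i\,p{+}1\rangle,\langle y\,i\,p\rangle\big),\qquad b=\big(\langle y\,q\,q{+}1\rangle,\langle y\,i\,q{+}1\rangle,-\langle y\,i\,q\rangle\big). \tag{3.2}
$$

The form of the cell is

$$
\omega_\tau=\pm\, d\log\frac{a_1}{a_0}\wedge d\log\frac{a_2}{a_0}\wedge d\log\frac{b_1}{b_0}\wedge d\log\frac{b_2}{b_0},
$$

with the sign that makes it positive on the cell.

Let $c=(ij)$ with $1\leq i<j\leq n$. The region of $\Delta$ where $\langle yc\rangle<0$ is tiled by the set $\mathcal T^-_c$ of cells $(i,p,q)$ with $p<j\leq q$. The remaining cells with the same $i$ form a set $\mathcal T_c^+$, which tiles the region where $\langle yc\rangle>0$.

A *one-loop chamber* $\mathfrak c_\alpha$ is a non-empty subset of $\Delta$ obtained by fixing the signs of all $\langle yc\rangle$ [8, 21]. We write $\mathcal V^\pm_\alpha$ for the set of $c$ with $\pm\langle yc\rangle>0$ on $\mathfrak c_\alpha$. By (3.1), $\Delta$ lies in the convex hull of the bivectors $c/\langle cI\rangle$, so every chamber is bounded.

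### 3.2 Canonical forms

A *chain* $\sigma$ on a $d$-dimensional real variety is an integer combination of oriented open semialgebraic sets, modulo sets of lower dimension. On a small enough smooth Zariski open set $U$ it has no boundary, so it has a Poincaré dual class $[\sigma]\in H^d(U(\mathbb C),\mathbb C)$. We normalise this by $\pm(2\pi i)^d$, so that $\mathbb R_+^d$ has the class of $d\log x_1\wedge\dots\wedge d\log x_d$.

**Definition.** The chain $\sigma$ has *canonical form* $\Omega$ if, for some such $U$, the form $\Omega$ is logarithmic on $U$ and $[\Omega]=[\sigma]$.

Here logarithmic means regular on $U$, with at most simple poles on a normal crossing compactification. By Deligne [22], such top forms inject into cohomology, with image the Hodge subspace $F^d$. Together with standard properties of Poincaré duality (see [13, §1]), this gives the following.

- **(i)** The canonical form is unique. It is additive in $\sigma$, multiplicative under products and invariant under birational maps.
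- **(ii)** A chain that is birationally of the form $\Gamma\times\mathbb R$ has class zero, since $H^1(\mathbb C)=0$. We call sums of such chains *null*.
- **(iii)** For every prime divisor $D$, the residue $\operatorname{Res}_D\Omega$ is the canonical form of the boundary $\partial_D\sigma$, since the residue map is dual to the boundary map.

Property (iii) is the usual recursion, and it excludes spurious poles. By (i), any signed triangulation into birational images of orthants computes $\Omega$. On a genus zero pair, $\Omega$ agrees with the form of [13], which is defined by the same equation modulo lower weight.

## 4 Graphs in Loop Space

A graph whose links carry signs $\epsilon_{ab}$ defines the chain

$$
\{(y_1,\dots,y_L)\in\Delta^L:\ \epsilon_{ab}\langle y_ay_b\rangle>0\text{ for every link }ab\}.
$$

As in [7], we also allow links to *frozen* vertices, which are fixed lines.

### 4.1 One-loop Geometries

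Chamber forms were described in [8] as sums over vertices and worked out at five points. We give a formula that needs no assumption on how the walls meet.

Write $D_c=\det(y-\ell_c)$, and consider a chamber $\mathfrak c=\{\epsilon_cD_c>0\text{ for all }c\in\mathcal V\}$. For each $c$, define rational functions $u,v,s$ of $y$ by

$$
y=\ell_c+\begin{pmatrix}u&us\\ v&vs+D_c/u\end{pmatrix},\qquad d^4y=dD_c\wedge du\wedge dv\wedge ds. \tag{4.1}
$$

On the wall $D_c=0$, each other $D_e$ restricts to

$$
L_e=\det M+u\,(M_{22}-sM_{21})+v\,(sM_{11}-M_{12}),\qquad M=\ell_c-\ell_e . \tag{4.2}
$$

At fixed $s$, the facet of $\mathfrak c$ on this wall is therefore a bounded convex polygon, possibly empty:

$$
P_c(s)=\{(u,v):\epsilon_eL_e>0\text{ for all }e\neq c\}.
$$

Its list of sides is determined by the signs of the minors of the three-column matrix of coefficients in (4.2). These minors are polynomials of degree at most two in $s$. The real roots of the non-zero ones cut $\mathbb R$ into intervals.

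For such an interval $J=(r,r')$, let $e_1,\dots,e_m,e_{m+1}=e_1$ label the sides of $P_c(s)$ anticlockwise. If two labels give the same side, either may be used. Then

$$
\boxed{\ \Omega[\mathfrak c]=\sum_{c\in\mathcal V}\epsilon_c\sum_{J=(r,r')}\ \sum_{k=1}^{m}d\log D_c\wedge d\log L_{e_k}\wedge d\log L_{e_{k+1}}\wedge d\log\frac{s-r}{s-r'}\ } \tag{4.3}
$$

where the factor belonging to an infinite endpoint is omitted.

*Proof.* We have $D_c=u\,(y_{22}-t_c)$, where the $t_c$ are distinct rational functions of the other three entries of $y$. For generic values of those entries, $\mathfrak c$ restricts to a bounded interval in $y_{22}$, possibly empty. The root $t_c$ is an endpoint exactly when $(u,v)\in P_c(s)$, and it is the lower endpoint when $\epsilon_cu>0$. Hence, almost everywhere,

$$
\mathbf 1_{\mathfrak c}=\sum_c\epsilon_c\operatorname{sgn}(u)\,\theta(y_{22}-t_c)\,\mathbf 1_{F_c},\qquad F_c=\{(u,v,s):(u,v)\in P_c(s)\}.
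$$

In the birational coordinates $(y_{22}-t_c,u,v,s)$, the Jacobian cancels $\operatorname{sgn}(u)$. The $c$-th term is thus the chain $\epsilon_c\,\mathbb R_+\times F_c$.

Over each $J$, triangulate $P_c(s)$ from one vertex. The vertices are rational in $s$, so barycentric coordinates identify each piece birationally with a triangle times $J$. At fixed $s$ the triangle forms add up to the polygon form $\sum_kd\log L_{e_k}\wedge d\log L_{e_{k+1}}$, and terms containing $ds$ vanish against the form of $J$.

Finally, $d\log(y_{22}-t_c)=d\log D_c-d\log u$, and $du$ vanishes against a top form in $(u,v,s)$. ∎

### 4.2 Two-loop Geometries

We next attach one loop to an arbitrary chain. The basic step is to cut a triangle by a moving line. Let $\Sigma\subset\mathbb P^2$ be the triangle $a_0,a_1,a_2>0$, with canonical form $\omega_\Sigma$.

**Lemma 1.** *Let $\Gamma$ be any chain, and let $m_0,m_1,m_2$ be real rational functions on its ambient variety, not all zero. Modulo null chains, $(\Gamma\times\Sigma)\cap\{m\cdot a>0\}$ is a sum, over $r$ with $m_r\not\equiv0$, of chains birational to $(\Gamma\cap\{m_r>0\})\times\mathbb R_+^2$. Over a fixed point of $\Gamma$, the form of the $r$-th quadrant is $\dfrac{m_ra_r}{m\cdot a}\,\omega_\Sigma$.*

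*Proof.* Work in the chart $m\cdot a=1$, and split $\Gamma$ according to the set $S=\{r:m_r>0\}$. In this chart one cannot have $a_r<0$ for all $r\in S$ together with $a_s>0$ for all $s\notin S$. Therefore

$$
\prod_{r\in S}\big(1-\theta(a_r)\big)\prod_{s\notin S}\theta(a_s)=0 .
$$

Expanding the product gives

$$
\prod_s\theta(a_s)=\sum_{r\in S}\prod_{s\neq r}\theta(a_s)-\sum_{R\subseteq S,\ |R|\geq2}(-1)^{|R|}\prod_{s\notin R}\theta(a_s).
$$

If we eliminate $a_r$, then $\omega_\Sigma=(-1)^r\bigwedge_{s\neq r}d\log a_s/(m_ra_r)$. For $r\in S$ the chart is accordingly oriented by $(-1)^r\bigwedge_{s\neq r}da_s$. The first sum, collected over $S$, gives the stated quadrants and forms.

In a term of the second sum, eliminate one $a_r$ with $r\in R$. Another coordinate then ranges over all of $\mathbb R$, so the term is null. ∎

For a Kermit cell $\tau$, multiply out (3.1):

$$
A\wedge B=\sum_{c'\in\mathcal V}W_\tau^{c'}(y)\,c' .
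$$

Each monomial $a_rb_s$ multiplies either zero or a single $c'\in\mathcal V$ with coefficient $+1$. Using (3.2), define a matrix of four-forms in $y$, for $\delta=\pm$, by

$$
K^{\delta}_{c'c}(w;y)=\sum_{\tau\in\mathcal T^\delta_c}\frac{W^{c'}_\tau(y)\,\langle w\,c'\rangle}{\langle w\,AB\rangle}\ \omega_\tau(y). \tag{4.4}
$$

**Lemma 2.** *Let $\Gamma$ be a chain in any number of loop variables, one of which is $w$. Suppose that for each $c'\in\mathcal V$ the chain $\Gamma\cap\{\epsilon\langle wc'\rangle>0\}$ has a canonical form $\Omega_{c'}$. Then*

$$
\Omega\big[(\Gamma\times\Delta)\cap\{\epsilon\langle wy\rangle>0,\ \delta\langle yc\rangle>0\}\big]=\sum_{c'\in\mathcal V}\Omega_{c'}\wedge K^\delta_{c'c}(w;y). \tag{4.5}
$$

*Proof.* Tile the $y$-region by $\mathcal T^\delta_c$. On one cell, the link reads $\sum_{r,s}M_{rs}a_rb_s>0$, where each $M_{rs}$ is zero or equals some $\epsilon\langle wc'\rangle$.

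Apply Lemma 1 to the triangle of $a$, with $m_r=\sum_sM_{rs}b_s/b_0$. In the $r$-th term, $b$ is subject to the single linear condition $m_r>0$, so we can apply Lemma 1 again to the triangle of $b$. Modulo null chains, this leaves one product $(\Gamma\cap\{M_{rs}>0\})\times\mathbb R_+^4$ for each non-zero $M_{rs}$. Its canonical form is

$$
\Omega_{c'}\wedge\frac{m_ra_r}{m\cdot a}\,\frac{M_{rs}b_s}{m_rb_0}\,\omega_\tau=\Omega_{c'}\wedge\frac{a_rb_s\langle wc'\rangle}{\langle wAB\rangle}\,\omega_\tau .
$$

At each stage the differentials of the base variables vanish against the top form of the base. Summing over $r$, $s$ and $\tau$ gives (4.5). ∎

Since $\langle y\,12\rangle>0$ on $\Delta$, a loop with no frozen neighbour corresponds to $\delta=+$ and $c=(12)$. Taking $\Gamma=\Delta$ then gives the positive and negative two-loop forms for all $n$.

#### 4.2.1 Four Points

For $n=4$ and $i=1$ there is one cell, with

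$$
W^{13}=\langle y13\rangle\langle y24\rangle,\qquad W^{24}=\langle y13\rangle^2,\qquad A\wedge B=-\langle y13\rangle\langle1234\rangle\,y .
$$

Every $\langle wc'\rangle$ has a fixed sign on $\Delta$, so each $\Omega_{c'}$ is either $\Omega[\Gamma]$ or zero. Lemma 2 therefore removes the leaves of any tree one at a time. A negative link contributes

$$
-\frac{\langle w13\rangle\langle y24\rangle+\langle w24\rangle\langle y13\rangle}{\langle1234\rangle\langle wy\rangle}\,\Omega_y[\Delta],
$$

which recovers the tree formula of [3].

## 5 General Spiders in Loop Space

A spider consists of a centre $y_0$ and any number of legs. Consider a leg $y_1,\dots,y_m$, and let $\delta_a$ be the sign of the link between $y_{a-1}$ and $y_a$. Its leg factor is an entry of a product of the matrices (4.4):

$$
\Lambda_c=\Big[K^{\delta_2}(y_0;y_1)\,K^{\delta_3}(y_1;y_2)\cdots K^{\delta_m}(y_{m-2};y_{m-1})\,K^{+}(y_{m-1};y_m)\Big]_{c,(12)} . \tag{5.1}
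$$

Entries are multiplied by the wedge product, and for $m=1$ only the last matrix is present. The sign $\delta_1$ of leg $k$ is the $\epsilon_k$ of (1.1).

*Proof of Theorem A.* Consider the larger family of spiders in which the last vertex of each leg has one frozen neighbour in $\mathcal V$, and the centre has any number of them. We use induction on the number of loops.

If there are no legs, the region is a union of chambers, and its form is a sum of the forms (4.3).

Otherwise, apply Lemma 2 to the last vertex of a leg. This deletes the vertex, gives its predecessor a frozen neighbour $c'$, and produces a factor $K_{c'c}$. The smaller graphs belong to the same family, so they have canonical forms, as the lemma requires.

Start with a positive link to $(12)$ at the end of each leg, and remove all the legs. The result is

$$
\Omega=\sum_{c_1,c_2,\ldots\in\mathcal V}\Omega\big[\{y_0\in\Delta:\epsilon_k\langle y_0c_k\rangle>0\text{ for all }k\}\big]\wedge\bigwedge_k\Lambda^{(k)}_{c_k}. \tag{5.2}
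$$

Decomposing the first factor into chambers and exchanging the sums gives (1.1). ∎

With a single leg, the first factor of (5.2) is $\sum_{\tau\in\mathcal T^{\epsilon}_c}\omega_\tau$. This proves the existence and term-wise factorisation of the ladder forms of [7], with the kernel (4.4) in place of chiral pentagons.

The simplest new family is the negative star with $d$ leaves:

$$
\Omega=\sum_\alpha\Omega_{y_0}[\mathfrak c_\alpha]\wedge\bigwedge_{k=1}^d\ \sum_{c\in\mathcal V^-_\alpha}K^+_{c,(12)}(y_0;y_k).
$$

## 6 General Trees in Loop Space

A second branch vertex stops the induction, because a loop other than the centre acquires two frozen neighbours. We now show that this reflects a real obstruction.

### 6.1 Elliptic boundaries

Call a chain *obstructed* if one of its iterated boundaries $\gamma$ lies on a curve whose smooth projective model $E$ has a holomorphic one-form $\eta$ with $\int_\gamma\eta\neq0$.

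**Lemma 3.** *An obstructed chain has no canonical form. Nor is it a relative cycle of a genus zero pair in any birational model.*

*Proof.* If the chain had a canonical form, then so would $\gamma$, by (iii). That form has periods in $2\pi i\mathbb Z$, so it equals $d\log f$ for a meromorphic function $f$ on $E$.

If $f$ is constant, then $\gamma$ is homologous to zero relative to a finite set. Otherwise it is homologous to $f^{-1}(\mathbb R_+)$, which has the same dual class, and $\int_\gamma\eta=\int_0^\infty f_*\eta$. The trace $f_*\eta$ is holomorphic on $\mathbb P^1$ and so vanishes. Both cases contradict $\int_\gamma\eta\neq0$.

A pair $(X,Y)$ has genus zero precisely when $H^d(X\setminus Y)$ has no Hodge component of type $(d,q)$ with $q<d$ [13]. Restrictions and residues are morphisms of mixed Hodge structures, up to Tate twists. The image of $H^d(X\setminus Y)$ in $H^1$ of the punctured curve therefore has no part of type $(1,0)$, and by symmetry none of type $(0,1)$. So this image, which contains $[\gamma]$, lies in $F^1$. Then $\gamma$ has a canonical form, which we have just excluded. ∎

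By (i), an obstructed chain has no signed triangulation into birational orthants. It also violates the uniqueness required in [1, 11], since $\eta$ can be added to any form on the boundary $E$.

Consider a loop $y\in\Delta$ with some frozen neighbours. Take three pairwise skew lines, consisting of all these neighbours together with some sides. We call the triple *visible* if, for $s>0$, its conic $y(s)$ lies in $\overline\Delta$ and meets no other side. Put

$$
\xi(t)=Z_1\wedge(Z_3+tZ_4).
$$

**Lemma 4.** *Let $y,y'$ be loops with visible triples. For any signs of the links, the following chains are obstructed.*

*(a) The chain in $(y,y')$ in which the two loops are linked, provided that $F=\langle y(s)\,y'(s')\rangle$ defines a smooth curve in $\mathbb P^1\times\mathbb P^1$ containing a point with $s,s'>0$.*

*(b) The chain in $(y,t,y')$ in which $t>0$ and both loops are linked to $\xi(t)$, provided that $F=\langle y(s)\,\xi(t)\rangle$ and $G=\langle y'(s')\,\xi(t)\rangle$ have a common zero with $s,t,s'>0$, and that their discriminants in $s$ and $s'$ together have four distinct roots in $t$.*

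*Proof.* In (a), the curve $E=\{F=0\}$ is smooth of bidegree $(2,2)$. In (b), the curve $E=\{F=G=0\}$ is the fibre product of two double covers of $\mathbb P^1$ with disjoint pairs of branch points. In both cases $E$ is a smooth connected curve of genus one.

Take successive boundaries along the six brackets of the two triples, and then along the one or two remaining links. Call these functions $f_k$, and let $\gamma$ be the resulting chain on $E$.

At all but finitely many real points of $E$, the $f_k$ have independent differentials and no other constraint vanishes. Near such a point, the original chain is either empty or the orthant with the prescribed signs of the $f_k$. Thus $\gamma$ is a union of arcs of multiplicity one. Up to one overall sign, they are oriented by the residue of the volume form divided by $\prod f_k$.

By (2.2), the factors $\langle y(s)I\rangle$ and $\langle y'(s')I\rangle$ cancel in this residue. It is a non-zero constant times

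$$
\eta=\operatorname{Res}\frac{ds\,ds'}{F}\qquad\text{or}\qquad\eta=\operatorname{Res}\frac{ds\,dt\,ds'}{FG}.
$$

The denominator has degree two in each variable, so $\eta$ is holomorphic on $E$. Every arc of $\gamma$ contributes to $\int_\gamma\eta$ with the same sign. By visibility there is at least one arc, so the integral is non-zero. ∎

### 6.2 Freezing loops

It remains to reach these chains as iterated boundaries of trees. Each move below produces weight $\pm1$. Links to loops that are still free are simply restricted, since they do not vanish identically on the boundaries taken. We assume $n\geq5$.

**Move 1.** *A loop $y$ can be frozen at a diagonal $c=(ij)$. This remains possible if $y$ is already linked to $c$, with either sign.*

Near $c$, use the coordinates

$$
y=(Z_i+r_+Z_{i+1}+r_-Z_{i-1})\wedge(Z_j+r'_+Z_{j+1}+r'_-Z_{j-1}).
$$

The four side brackets that vanish at $c$ are positive multiples of the four coordinates, so $\Delta$ is locally their positive orthant.

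The bracket $\langle yc\rangle$ is bilinear in $r$ and $r'$. By (2.1), the coefficient of $r_+r'_+$ is negative. Since $n\geq5$, at least one of $r_+r'_-$ and $r_-r'_+$ has a positive coefficient. Pick a monomial with the required sign, and first set the other two coordinates to zero. The link to $c$ then holds automatically, and we can set the remaining two to zero.

**Move 2.** *A free loop can be restricted to $\xi(t)$ with $t>0$. A loop linked to $\xi(t)$, with either sign, can be frozen at $\xi(t)$.*

On the transversal cut $\langle y12\rangle=\langle y34\rangle=0$, write $y=(Z_1+rZ_2)\wedge(Z_3+t'Z_4)$. Then

$$
\langle y45\rangle=\langle1345\rangle+O(r),\qquad\langle y23\rangle=t'\langle1234\rangle,\qquad\langle y1n\rangle=r\big(\langle123n\rangle+t'\langle124n\rangle\big).
$$

Near $r=0$ these have equal signs only if $r,t'>0$, and such points lie in $\overline\Delta$ by (3.1). Taking the boundary $r=0$ proves the first claim.

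For the second claim, note that $\langle y\,\xi(t)\rangle=r(t-t')\langle1234\rangle$. On this face the link fixes the sign of $t-t'$. Take the boundaries $r=0$ and then $t'=t$.

**Move 3.** *Given two distinct diagonals, any two or more branches attached to a loop $y$ can be frozen so that $y$ is left with one link to each diagonal.*

Assign each branch to one of the diagonals, using both. Do this so that branches assigned to the same diagonal are attached to $y$ with the same sign. Then freeze every vertex of each branch at its diagonal by Move 1, working outwards from $y$.

In the next three subsections, every line we write down has the form (3.1) with non-negative coefficients, after using $Z_{k+n}=-Z_k$. It therefore lies in $\overline\Delta$. Expanding it in $\mathcal V$ and using (2.1) shows that it meets only the sides listed. In particular, all the triples are visible.

### 6.3 Five Points

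Call a vertex together with two attached leaves a *fork*. Link $y$ to $y'$, attach two forks to $y$, and attach one fork to $y'$. This tree has eleven vertices.

For any $n\geq5$, positive rescalings give $Z_1-Z_2+Z_3-Z_4+Z_5=0$, with the five ordered brackets of these twistors equal to $1$. Consider the following lines.

| Line | Sides it meets | Two diagonals it meets |
|---|---|---|
| $\zeta_5=(15)+(35)$ | $(45),(56)$ | $(13),(24)$ |
| $\zeta_2=(23)+(25)$ | $(12),(23)$ | $(14),(35)$ |
| $\zeta_3=(13)+(34)$ | $(23),(34)$ | $(14),(25)$ |

For $n=5$, the side $(56)$ is $(15)$. In each row the two sides intersect, and by (2.1) the $2\times2$ matrix pairing sides with diagonals is invertible. The Gram matrix of the four lines is then invertible, so the four cuts are transversal.

We can therefore freeze the leaves of a fork at the two diagonals, and then its root at the corresponding $\zeta$. Use $\zeta_5$ and $\zeta_2$ for the forks on $y$, and $\zeta_3$ for the fork on $y'$.

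The triples $\{(34),\zeta_5,\zeta_2\}$ and $\{(12),(45),\zeta_3\}$ are pairwise skew by (2.1). Their conics are

$$
y(s)=\frac{(Z_3+sZ_4)\wedge(Z_5-sZ_1-s^2Z_2)}{1+s},\qquad y'(s')=(Z_1+s'Z_2)\wedge(Z_4+s'Z_5),
$$

where the first numerator is divisible by $1+s$. Applying (2.1) gives

$$
F=s's^2+(1-s'^2)\,s-(1+s'),\qquad\operatorname{disc}_sF=(1+s')(s'^3-s'^2+3s'+1).
$$

The cubic has no rational root, so the discriminant has four distinct roots and the curve is smooth. For each $s'>0$, the quadratic $F$ has a root $s>0$. Lemmas 4(a) and 3 prove part 1 of Theorem B.

### 6.4 Six Points

Let $n\geq6$, and let $y,y'$ be adjacent vertices of valency at least three. By Move 3, freeze the other branches of $y$ at $(13),(24)$, and those of $y'$ at $(35),(46)$. Complete the triples with the sides $(56)$ and $(12)$. With $P=Z_5+sZ_6$ and $P'=Z_1+s'Z_2$, the conics are

$$
\begin{aligned}
y(s)&=\big(\langle234P\rangle Z_1+\langle124P\rangle Z_3\big)\wedge P=\big(\langle134P\rangle Z_2+\langle123P\rangle Z_4\big)\wedge P,\\
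y'(s')&=P'\wedge\big(\langle P'456\rangle Z_3+\langle P'346\rangle Z_5\big)=P'\wedge\big(\langle P'356\rangle Z_4+\langle P'345\rangle Z_6\big).
\end{aligned}
$$

At $(s,s')=(0,\infty)$ these are positive combinations of $(25),(45)$ and of $(23),(25)$, so $F>0$. At $(\infty,0)$ they are positive combinations of $(16),(36)$ and of $(14),(16)$, so $F<0$. Hence $F$ vanishes somewhere in the open positive quadrant, for all positive kinematics.

The curve is smooth outside the zero set of a polynomial in $Z_1,\dots,Z_6$, so one example suffices. Here and below we use

$$
(Z_1\cdots Z_7)=\begin{pmatrix}1&0&0&0&-1&-4&-20\\0&1&0&0&1&3&6\\0&0&1&0&-1&-2&-3\\0&0&0&1&1&1&1\end{pmatrix}. \tag{6.1}
$$

Its maximal minors are the minors of the matrix with rows $(1,1,1,1)$, $(1,2,3,4)$ and $(1,3,6,20)$. The contiguous minors of that matrix are $1,1,1,1,3,36$ at order two and $1,11$ at order three. So (6.1) is positive by Fekete's criterion. Like any positive matrix, it extends to a positive matrix with any number of columns.

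For (6.1), the coefficients in the first expression for $y(s)$ are $1+4s$ and $1+2s$. Those for $y'(s')$ are $1+2s'$ and $3+4s'$. This gives

$$
F=2(1+s)\,s'^2+(1-9s-18s^2)\,s'-6s(1+2s),
$$

$$
\operatorname{disc}_{s'}F=324s^4+420s^3+189s^2+30s+1 .
$$

Modulo $7$ the quartic is $2s^4+2s+1$, with derivative $s^3+2$. A common root would satisfy $1-2s=0$, so $s=4$. But $4^3+2\not\equiv0 \pmod 7$. The quartic is therefore squarefree and the curve is smooth. This proves part 2.

### 6.5 Seven Points

Let $n\geq7$. A tree that is not a spider contains two vertices $y,y'$ of valency at least three, joined by a path whose inner vertices are bivalent. Section 6.4 covers the case with no inner vertices.

Otherwise, use Move 2 to place the inner vertices, one after another, at the same $\xi(t)$. By Move 3, freeze the other branches of $y$ at $(24),(35)$, and those of $y'$ at $(26),(37)$. Complete the triples with the sides $(67)$ and $(45)$. With $P=Z_6+sZ_7$ and $P'=Z_4+s'Z_5$, the conics are

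$$
y(s)=\big(\langle345P\rangle Z_2+\langle235P\rangle Z_4\big)\wedge P,\qquad y'(s')=P'\wedge\big(\langle23P'7\rangle Z_6-\langle3P'67\rangle Z_2\big).
$$

For (6.1) the four brackets are $1+14s$, $3+19s$, $20+19s'$ and $36+23s'$. Hence

$$
\begin{aligned}
F&=8+60s+100s^2-t\,(2+31s+42s^2),&\quad\operatorname{disc}_sF&=625t^2-1576t+400,\\
G&=24+38s'+15s'^2-4t\,s'(4+s'),&\quad\operatorname{disc}_{s'}G&=4\,(64t^2-208t+1).
\end{aligned}
$$

Both discriminants have simple roots. The second is irreducible over $\mathbb Q$ and is not proportional to the first, so the four roots are distinct. At $t=10/3$ we have

$$
3F=4-130s-120s^2,\qquad 3G=(s'-2)(5s'-36),
$$

and each has a simple positive root.

The hypotheses of Lemma 4(b) thus hold at (6.1), and they persist in a neighbourhood of it. This proves part 3 and completes the proof of Theorem B. ∎

## 7 Conclusion and outlook

We have shown that the trees with a canonical form for all $n$ and all positive kinematics are exactly the spiders, and that (1.1) gives their forms. Every tree has a form when $n=4$ or $L\leq5$. Theorem B gives counterexamples with $n=5$ and with $L=6$, so neither bound can be improved. The assumption that every negative geometry is a weighted positive geometry is therefore false for each $n\geq5$.

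The boundaries we used do not occur in the amplituhedron itself. Each places two loops on crossing diagonals, which are negatively separated, so these boundaries cancel in its expansion over graphs. An obstructed graph still admits logarithmic forms with the correct maximal residues [13], but those residues do not single one out. A graph-by-graph expansion of the Wilson loop with a Lagrangian insertion will need an additional prescription from six loop variables onwards, once $n\geq6$.

Three questions remain. For $n=5,6$ we have not determined exactly which trees have forms. Graphs with cycles are not covered here, and Lemma 2 does not apply to them directly. Finally, it would be interesting to integrate the spider forms, beginning with the four-loop star.
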